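\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\sym}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\bd}{\bar{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On equal degrees of spin characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C30 (primary), 20C15, 20C20, 20C25 (secondary)}
\keywords{Bar partitions, spin characters, character degrees, blocks, Brauer's Problem 1}

\begin{document}

\begin{abstract}
We show that the largest number of spin characters of the same degree in a double cover of $\sym_n$ tends to infinity with $n$. In fact, every finite list of positive rationals is proportional to a list of spin character degrees for all large $n$, and one may also prescribe the bar core. This extends the theorem of Moret\'o and Craven on multiplicities of character degrees to the twisted group algebras of finite simple groups. We also show that their theorem does not extend to blocks: for each prime $p\geq5$, there are $p$-blocks of arbitrarily large defect in which no three irreducible characters have the same degree. Both proofs use the doubling of bar partitions and the relative degree formulas it provides.
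\end{abstract}

\maketitle

\section{Introduction}

A \emph{bar partition} of $n$ is a partition $\la=(\la_1>\dots>\la_m>0)$ of $n$ with no repeated part. Let $\widehat{\sym}_n$ be a double cover of the symmetric group. By a theorem of I.~Schur \cite{Schur}, each $\la$ labels one \emph{spin character} of $\widehat{\sym}_n$ if $n-m$ is even, and two associate ones if $n-m$ is odd, and all spin characters arise in this way. Their degrees are given by the bar formula of A.~O.~Morris \cite{Morris},
$$\rho_\la(1)=2^{\lfloor (n-m)/2\rfloor}\frac{n!}{\pi\cB(\la)},$$
where $\pi\cB(\la)$ is the product of the bar lengths of $\la$.

The first problem in R.~Brauer's list \cite{Brauer} asks which algebras are complex group algebras. A basic restriction is that the order of a finite group is bounded in terms of the largest multiplicity of its irreducible character degrees. A.~Moret\'o \cite{Moreto} reduced this statement to the symmetric groups, and D.~A.~Craven \cite{Craven} proved it for them (see also \cite{Craven2,Craven3}). Two natural extensions of this theorem have, to our knowledge, remained open.

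The first concerns twisted group algebras. One of these may be a full matrix algebra, as happens for $C_n\times C_n$, so the theorem cannot hold for all groups. Does it hold for non-abelian simple groups? The difficult case is that of spin characters, where one has to decide whether the largest multiplicity of a degree tends to infinity with $n$. Craven's proof produces many partitions with the same multiset of hook lengths. Spin degrees are governed by the hook lengths of \emph{doubled} partitions, and no two of these have the same multiset of hook lengths. One therefore needs different multisets with the same product.

We give a positive answer, in a stronger form (Theorem \ref{main}). Fix an odd integer $d$, a $\bd$-core $\ka$ and positive rationals $a_1,\dots,a_k$. Then, for every large $w$, there are $k$ bar partitions with $\bd$-core $\ka$ and weight $w$ whose degrees are in the ratio $a_1:\dots:a_k$. The result for simple groups is Corollary \ref{simple}.

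The second extension concerns blocks. Brauer's Problem 21 asks for a bound on the order of a defect group in terms of the number of characters in the block (see \cite{Fan} for recent work). Does the largest multiplicity of a degree suffice? The principal $p$-block of $\sym_p$ shows that the prime $p$ has to be fixed. We prove that the answer is negative for each fixed $p\geq5$. Indeed, if the weight is given and the core is generic, then different bar partitions have different degrees (Theorem \ref{generic} and Corollary \ref{blocks}). We do not decide the block question for $p=2$ and $p=3$.

Our starting point is the work of J.-B.~Gramain and J.~B.~Olsson \cite{GO}, which builds on \cite{BGO}. They read bar lengths as hook lengths in the doubled partition, sort them by pairs of runners of the abacus, and so express $\rho_\la(1)$, relative to the degree for the core, through modified bar lengths. These lengths are linear in the positions of the runners, and we treat the positions as variables. Relative degree formulas were used earlier by G.~Malle and G.~Navarro \cite{MN}, and by Gramain \cite{Gramain} in the spin case, to find two height zero characters of different degrees in a block.

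Section \ref{corners} expresses the doubling and the relative formulas in terms of corners. In Section \ref{products}, we study the products of linear forms which occur in these formulas. Section \ref{results} contains the two theorems and their consequences.

\section{Corners of doubled partitions}\label{corners}

Throughout, $d\geq1$ is odd and $e=(d-1)/2$. We refer to \cite{Olsson} for cores, quotients and their bar analogues. The \emph{weight} of a bar partition $\la$ with $\bd$-core $\ka$ is $(|\la|-|\ka|)/d$. For $d=1$, the core is empty.

We represent a partition $\nu$ by the set of beads $X=\{\nu_i-i \mid i\geq1\}\subset\Z$, with indicator function $\beta$. The hooks of $\nu$ correspond to the pairs $x>y$ with $x\in X$ and $y\notin X$, and have length $x-y$. We write $\cH(\nu)$ for the multiset of hook lengths and $\pi\cH(\nu)$ for their product. \emph{Runner} $i$ consists of the positions congruent to $i$ modulo $d$. For any odd integer $C$, let
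$$\gamma(C)=\beta\Big(\frac{C-d}{2}\Big)-\beta\Big(\frac{C+d}{2}\Big).$$
If $\gamma(C)\neq0$, we call $C$ a \emph{corner} of \emph{sign} $\gamma(C)$. It lies on runner $i$ if $C\equiv 2i+d \pmod{2d}$. In increasing order, the corners on a runner have signs $+,-,+,\dots,+$. Conversely, any such sequence determines the beads on that runner.

For a Laurent polynomial $f=\sum f_uq^u$, we put $f^*(q)=f(q^{-1})$ and $\pi(f)=\prod_{u\neq0}|u/2|^{f_u}$. Let
$$\delta=q^d-q^{-d},\qquad \Gamma_\nu=\sum_C\gamma(C)q^C,\qquad T_\nu=\sum_{h\in\cH(\nu)}(q^{2h}+q^{-2h}).$$
Thus $\pi$ turns sums into products, and $\pi(T_\nu)=\pi\cH(\nu)^2$.

\begin{lemma}\label{hooks}
For any partition $\nu$, we have $\delta^2T_\nu=\Gamma_\nu\Gamma_\nu^*-\Gamma_\emptyset\Gamma_\emptyset^*$.
\end{lemma}

\begin{proof}
For $h\in\Z$, the sum $n_h(\nu)=\sum_x\beta(x+h)(1-\beta(x))$ is finite. For $h\geq0$, it counts the hooks of length $h$, and $n_{-h}-n_h=\sum_x(\beta(x)-\beta(x+h))=h$. Hence the coefficient of $q^{2h}$ in $T_\nu$ is $n_h(\nu)-n_h(\emptyset)$ for all $h\in\Z$. Its coefficient in $\Gamma_\nu\Gamma_\nu^*$ is
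$$\sum_x\big(\beta(x+h)-\beta(x+h+d)\big)\big(\beta(x)-\beta(x+d)\big)=n_{h-d}-2n_h+n_{h+d},$$
and the result follows.
\end{proof}

Let $\Gamma_i$ be the part of $\Gamma_\nu$ which comes from runner $i$, and let $Y_i=\sum\gamma(C)C$, summed over that runner. Adding a $d$-hook moves a bead from $(C-d)/2$ to $(C+d)/2$ for some corner $C$ of sign $+$, and this adds $q^C\delta^2$ to $\Gamma_\nu$. It preserves each $Y_i$ and increases $\sum_C\gamma(C)C^2$ by $8d^2$. The $d$-core $\nu_{(d)}$ therefore has the single corner $Y_i$ on runner $i$, and
$$\Gamma_i=q^{Y_i}K_i\qquad\text{with}\qquad K_i\in1+\delta^2\,\Z[q^{2d},q^{-2d}].$$
The polynomial $K_i$ describes runner $i$ up to translation, so it encodes the $i$th component of the $d$-quotient. Lemma \ref{hooks} now gives
\begin{equation}\label{split}
T_\nu=T_{\nu_{(d)}}+\sum_{0\leq i,j<d}q^{Y_i-Y_j}T_{ij},\qquad T_{ij}=\frac{K_iK_j^*-1}{\delta^2}\in\Z[q^{2d},q^{-2d}].
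\end{equation}
This is a generating function form of the decomposition of hook lengths in \cite[Theorem 4.7]{BGO}.

Now let $\la$ be a bar partition of $n$ with $m$ parts. Its \emph{double} $D(\la)$, introduced by I.~G.~Macdonald \cite{Macdonald}, is the partition of $2n$ with Frobenius symbol $(\la_1,\dots,\la_m\mid\la_1-1,\dots,\la_m-1)$. Its positive beads are the parts of $\la$, and
\begin{equation}\label{mirror}
\beta(0)=0,\qquad \beta(-x)=1-\beta(x)\quad(x\neq0).
\end{equation}
We use two known facts. First, if $\ka$ is the $\bd$-core of $\la$, then $D(\ka)$ is the $d$-core of $D(\la)$, and the components $0,\dots,e$ of the $d$-quotient of $D(\la)$ encode the $\bd$-quotient of $\la$ \cite{MY}. Second, $\cH(D(\la))$ consists of the parts of $\la$, their doubles, and two copies of the remaining bar lengths \cite[Section 3]{GO}. Thus
\begin{equation}\label{double}
\pi\cH(D(\la))=2^m\,\pi\cB(\la)^2.
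\end{equation}
By (\ref{mirror}), we have $\gamma(-C)=\gamma(C)$ for $C\neq\pm d$, and $\gamma(-d)=\gamma(d)+1$. Hence, for $D(\la)$,
\begin{equation}\label{symmetry}
\Gamma_0-\Gamma_0^*=-\delta,\quad Y_0=-d,\quad Y_{d-i}=-Y_i,\quad K_{d-i}=K_i^*\quad(1\leq i\leq e).
\end{equation}
Runners $1,\dots,e$ may be filled independently. So the $\bd$-cores correspond bijectively to the tuples $Y=(Y_1,\dots,Y_e)$ with $Y_i\equiv2i+d\pmod{2d}$, which we call their \emph{parameters}.

\smallskip
\noindent\textbf{Remark.} We have $\Gamma_{D(\la)}=E-\delta/2$ with $E=E^*$ and $E(1)=d$. By Lemma \ref{hooks}, $\cH(D(\la))$ determines $E^2-\delta^2/4$, and hence $\la$. This justifies the assertion about doubled partitions in the introduction.

\smallskip
Let $\mu$ be a $\bd$-quotient. Write $T_{ij}=\sum_ut_{iju}q^u$ for the corresponding polynomials in (\ref{split}), and put
$$F_{ij}=\prod_u(Y_i-Y_j+u)^{t_{iju}}\quad(i\neq j),\qquad F_\mu=\prod_{0\leq i<j<d}F_{ij}.$$
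Using (\ref{symmetry}), we regard $F_\mu$ as a rational function of $Y_1,\dots,Y_e$. Note that $F_{ji}=\pm F_{ij}$. No factor vanishes at the parameters of a core, since $2d$ divides $u$ but not $Y_i-Y_j$. We obtain the relative bar formula of \cite{GO} in the following form.

\begin{corollary}\label{relative}
There is a constant $c_\mu>0$ such that, if a bar partition $\la$ of $n$ has $\bd$-quotient $\mu$ and $\bd$-core $\ka$ with parameters $Y$, then
$$\rho_\la(1)^2=\frac{2^{n-\varepsilon}(n!)^2}{\pi\cH(D(\ka))}\cdot\frac{1}{c_\mu|F_\mu(Y)|}\qquad\text{for some }\varepsilon\in\{0,1\}.$$
\end{corollary}

\begin{proof}
Applying $\pi$ to (\ref{split}) gives $\pi\cH(D(\la))=c_\mu|F_\mu(Y)|\,\pi\cH(D(\ka))$, where $c_\mu$ collects the terms with $i=j$ and a power of $2$. Now use (\ref{double}) and the bar formula.
\end{proof}

We also need a formula relative to a bar partition which is not a core. A \emph{configuration} is a finite set $\Sigma$ of odd integers $C$ with signs $\gamma(C)$, lying on the runners $0,\dots,e$, such that:
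\begin{itemize}
\item on each of the runners $1,\dots,e$, the signs in increasing order are $+,-,\dots,+$;
\item on runner $0$, the absolute values are distinct and greater than $d$, and the signs in order of increasing absolute value are $+,-,\dots,+$.
\end{itemize}

\begin{lemma}\label{config}
For any configuration $\Sigma$, there is a bar partition $\la$ with
\begin{equation}\label{gamma}
\Gamma_{D(\la)}=-q^d+\sum_{C\in\Sigma}\gamma(C)(q^C+q^{-C}),
\end{equation}
and the following hold.
\begin{enumerate}
\item The parameter $Y_i$ of its $\bd$-core is the sum of the $\gamma(C)C$ for $C\in\Sigma$ on runner $i$. Its weight $w$ satisfies
$$8d^2w=\sum_{C\in\Sigma}\gamma(C)C^2-d^2-\sum_{i=1}^eY_i^2.$$
\item Let $x\in\Sigma$ be positive, on runner $0$ and of sign $+$. Replacing the part $(x-d)/2$ of $\la$ by $(x+d)/2$ gives a bar partition $\la^x$ of weight $w+1$ with the same $\bd$-core, and
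$$\frac{\pi\cB(\la^x)}{\pi\cB(\la)}=2d\prod_{C\in\Sigma,\ C\neq x}\Big|\frac{x^2-C^2}{4}\Big|^{\gamma(C)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The signs on the right of (\ref{gamma}) are $+,-,\dots,+$ along every runner, so they determine a set of beads. This set satisfies (\ref{mirror}), which gives $\la$. The partition $D(\la)$ is obtained by adding $2w$ hooks of length $d$ to a $d$-core with corners $-d,\pm Y_1,\dots,\pm Y_e$. Comparing the sums $\sum\gamma(C)C^2$ gives (1).

In (2), write $\Gamma=\Gamma_{D(\la)}$ and $f=q^x+q^{-x}$. Then $\Gamma_{D(\la^x)}=\Gamma+f\delta^2$, so Lemma \ref{hooks} yields
$$T_{D(\la^x)}-T_{D(\la)}=f^2\delta^2-f\cdot(q^d+q^{-d})+2\sum_{C\in\Sigma}\gamma(C)\,f\cdot(q^C+q^{-C}).$$
We have $\pi(f^2\delta^2)=d^4(x^2-d^2)^2/x^4$ and $\pi(f^2)=x^2$. For $|C|\neq x$, we have $\pi(f\cdot(q^C+q^{-C}))=(x^2-C^2)^2/16$. Hence $\pi$ of the right hand side is the fourth power of the expression in (2). By (\ref{double}), $\pi$ of the left hand side is $(\pi\cB(\la^x)/\pi\cB(\la))^4$.
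\end{proof}

For $d=1$, part (2) is the shifted form of S.~V.~Kerov's formula for transition probabilities; see \cite{Kerov,Petrov}.

\smallskip
\noindent\textbf{Example.} Let $d=1$ and $\Sigma=\{7,13,17\}$, with signs $+,-,+$. Then $\la=(8,7,3,2,1)$. Since $7^2,13^2,17^2$ is an arithmetic progression, the ratio in (2) is $4$ for both $x=7$ and $x=17$. Thus $(8,7,4,2,1)$ and $(9,7,3,2,1)$ label spin characters of $\widehat{\sym}_{22}$ of the same degree. The coincidence persists when $\Sigma$ is multiplied by an odd integer. This suggests looking first for corners with rational coordinates.

\section{Products of modified bar lengths}\label{products}

We first show that $F_\mu$ determines $\mu$. The comparison of Taylor coefficients below resembles the power sum argument of J.~L.~Selfridge and E.~G.~Straus \cite{SS}.

\begin{lemma}\label{rigid}
If $d\geq5$ and $\mu\neq\mu'$ are $\bd$-quotients, then $F_\mu/F_{\mu'}$ is not constant.
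\end{lemma}

\begin{proof}
By unique factorization, any non-zero multiple of $F_\mu$ determines the exponent of each linear factor. The factors $Y_1+Y_2+u$ come from $F_{1,d-2}$ and $F_{2,d-1}$. The generating function of their exponents is $2(K_1K_2-1)/\delta^2$, so $K_1K_2$ is determined.

For $1\leq i\leq e$, the factors which involve only $Y_i$ come from $F_{i0}$, $F_{0,d-i}$ and $F_{i,d-i}$. Put $L=\Gamma_0+\Gamma_0^*=q^{-d}K_0+q^dK_0^*$. In $F_{i0}F_{0,d-i}$, the exponent of $Y_i+u$ is the coefficient of $q^u$ in
$$U_i=q^dT_{i0}+q^{-d}T_{0,d-i}=(K_iL-q^d-q^{-d})/\delta^2.$$
So the total exponent of $2Y_i+u$ in $F_\mu$ is the coefficient of $q^u$ in $U_i(q^2)+(K_i^2-1)/\delta^2$. Multiplying by $\delta(q^2)^2=(q^d+q^{-d})^2\delta^2$, we find that
$$G_i=K_i(q^2)L(q^2)+(q^d+q^{-d})^2K_i(q)^2$$
is determined.

Suppose that $\mu$ and $\mu'$ give the same $K_1K_2,G_1,\dots,G_e$. Substitute $q=\exp(s)$ and expand in powers of $s$. The constant terms of $K_i$ and $L$ are $1$ and $2$. By (\ref{symmetry}), $L$ determines $K_0$, so one of $K_1,\dots,K_e,L$ differs for $\mu$ and $\mu'$. Let $r\geq1$ be the lowest degree in which a difference occurs, and let $u_1,\dots,u_e,\ell$ be the differences of the coefficients of $s^r$. Then
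$$u_1+u_2=0\qquad\text{and}\qquad(2^{r+1}+8)u_i+2^r\ell=0\quad(1\leq i\leq e).$$
Adding the equations for $i=1$ and $i=2$ gives $\ell=0$. Then every $u_i$ is zero, a contradiction.
\end{proof}

We next construct families of corners whose contribution to the product in Lemma \ref{config} is known exactly. The device is an alternating product over a cube, familiar from the Prouhet--Tarry--Escott problem.

Fix $k\geq1$. Let $x_j=(2j+1)d$ for $1\leq j\leq k$, and put $\Omega=\{\pm x_1,\dots,\pm x_k\}$ and $N=4d(k+1)$. The elements of $\Omega$ are congruent to $d$ modulo $2d$, and their differences are less than $N$. Let $(b_c)_{c\in\Omega}$ be the numbers $1,N,\dots,N^{2k-1}$ in some order. For $\om\subseteq\Omega$, let $b_\om=\sum_{c\in\om}b_c$ and $f_\om=\sum_{c\in\om}b_c\,c$. The $b_\om$ are distinct. For real $z$ and $v,t>0$, put
\begin{equation}\label{vertex}
z_\om=\frac{vz+tf_\om}{v+b_\om},\qquad\text{with sign }(-1)^{|\om|}.
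\end{equation}
We call the signed family $Q(z,v,t)=(z_\om)_{\om\subseteq\Omega}$ a \emph{cube}, with \emph{base} $z_\emptyset=z$. We write $Q_j(v)$ for the subfamily of $Q(x_j,v,1)$ given by the sets $\om$ with $x_j\notin\om$. Apart from the base $x_j$, its vertices are
\begin{equation}\label{mobius}
x_j+\frac{\sigma_{j\om}}{v+b_\om},\qquad\text{where}\quad\sigma_{j\om}=\sum_{c\in\om}b_c(c-x_j).
\end{equation}
Here $\sigma_{j\om}\neq0$: if $b_c$ is the least weight in the sum, then $\sigma_{j\om}/b_c\equiv c-x_j\not\equiv0\pmod N$.

For a signed family $P$ and $x>0$, we write
$$\Pi(P,x)=\prod_{z\in P,\ z\neq x}|x^2-z^2|^{\gamma(z)},$$
where $\gamma(z)=\pm1$ is the sign attached to $z$.

\begin{lemma}\label{cube}
\begin{enumerate}
\item If no vertex of $Q=Q(z,v,t)$ lies in $t\Omega$, then $\Pi(Q,tx_j)$ does not depend on $j$.
\item There are positive rationals $\sigma_1,\dots,\sigma_k$ with the following property. If the base is the only vertex of $Q_j(v)$ in $\Omega$, then, for some $\phi>0$,
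$$\Pi(Q_j(v),x_l)=\phi^2\quad(l\neq j),\qquad\Pi(Q_j(v),x_j)=\sigma_jv\,\phi^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in I\subseteq\Omega$. The numerator of
$$tx-z_\om=\frac{v(tx-z)+t\sum_{c\in\om}b_c(x-c)}{v+b_\om}$$
is the same for $\om$ and $\om\cup\{x\}$. If no numerator vanishes, they cancel in pairs, and
\begin{equation}\label{cancel}
\prod_{\om\subseteq I}|tx-z_\om|^{(-1)^{|\om|}}=\prod_{\om\subseteq I}(v+b_\om)^{-(-1)^{|\om|}}=:\phi.
\end{equation}
Taking $I=\Omega$ and $x=\pm x_j$ proves (1).

For (2), take $I=\Omega\setminus\{x_j\}$, $z=x_j$ and $t=1$. The case $l\neq j$ follows in the same way. For $l=j$, the base is omitted from the product. By (\ref{cancel}) with $x=-x_j$, the factors $|x_j+z_\om|$ contribute $\phi/(2x_j)$. By (\ref{mobius}), the factors $|x_j-z_\om|$ contribute $v\phi\prod_{\emptyset\neq\om\subseteq I}|\sigma_{j\om}|^{(-1)^{|\om|}}$.
\end{proof}

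Let $R$ be the ring of rationals whose denominator is prime to $2d$. Every coset of a non-zero ideal of $R$ is dense in the real line.

\begin{lemma}\label{integral}
If $v\in N^{2k}R$ is positive and $\om\neq\emptyset$, then
$$\frac{v}{v+b_\om}\in2dR\qquad\text{and}\qquad\frac{f_\om}{v+b_\om}\in d+2dR.$$
\end{lemma}

\begin{proof}
Let $b_c$ be the least weight with $c\in\om$. After division by $b_c$, the numbers $v$, $v+b_\om$ and $f_\om$ are congruent to $0$, $1$ and $c$ modulo $NR\subseteq2dR$. Finally, $1+2dR$ consists of units of $R$.
\end{proof}

For such a $v$, let $M(v)$ be the least common denominator of the numbers $v/(v+b_\om)$. It is prime to $2d$. We define the integers
$$g_\om(v)=\frac{M(v)\,v}{v+b_\om},\qquad A(v)=\sum_{\om\subseteq\Omega}(-1)^{|\om|}g_\om(v)^2.$$
When the base of $Q(z,v,t)$ increases by $M(v)$, the vertex $z_\om$ increases by $g_\om(v)$. We have $A(v)>0$, because
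$$\sum_{\om\subseteq\Omega}\frac{(-1)^{|\om|}}{(v+b_\om)^2}=\int_0^\infty s\exp(-vs)\prod_{c\in\Omega}\big(1-\exp(-b_cs)\big)\,ds.$$

\begin{corollary}\label{coprime}
There are positive multiples $V_1,V_2$ of $N^{2k}$ such that, with $M_r=M(V_r)$ and $A_r=A(V_r)$, we have $\gcd(M_1,M_2)=\gcd(A_1,A_2)=1$, and the numbers $V_r/(V_r+b_\om)$, for $r=1,2$ and $\om\neq\emptyset$, are distinct.
\end{corollary}

\begin{proof}
Take $V_1=N^{2k}$ and $V_2=2V_1M_1A_1\prod_{\om\neq\emptyset}b_\om$. For $\om\neq\emptyset$, we have $V_2/(V_2+b_\om)=h/(h+1)$, where the integer $h=V_2/b_\om$ is greater than $V_1$. This gives the last assertion. A prime $\ell$ dividing $M_1A_1$ divides each such $h$. So $\ell$ does not divide $M_2$, and it divides $g_\om(V_2)$ for all $\om\neq\emptyset$. Hence $A_2\equiv M_2^2\not\equiv0\pmod\ell$.
\end{proof}

\section{Main results}\label{results}

\begin{theorem}\label{main}
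Let $d\geq1$ be odd, let $\ka$ be a $\bd$-core, and let $a_1,\dots,a_k$ be positive rationals. For every sufficiently large $w$, there are distinct bar partitions $\la^{(1)},\dots,\la^{(k)}$, with $\bd$-core $\ka$, weight $w$ and the same number of parts, such that
$$\rho_{\la^{(1)}}(1):\dots:\rho_{\la^{(k)}}(1)=a_1:\dots:a_k.$$
\end{theorem}

\begin{proof}
Let $Y_1,\dots,Y_e$ be the parameters of $\ka$. By Lemma \ref{config} and the bar formula, it suffices to find $t>0$ and a configuration $\Sigma$, with core $\ka$ and weight $w-1$, which contains $tx_1,\dots,tx_k$ on runner $0$ with sign $+$, and for which
\begin{equation}\label{goal}
a_j\,\Pi(\Sigma,tx_j)\ \text{ does not depend on }j.
\end{equation}
We then take $\la^{(j)}=\la^{tx_j}$. The families $Q_j(v)$ will give (\ref{goal}). Cubes, which do not affect (\ref{goal}), will be used to adjust the core and the weight.

\smallskip
\noindent\textbf{Step (1). A real model.} Consider the following families:
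\begin{enumerate}
\item[(a)] $Q_j(v_j^0)$ for $1\leq j\leq k$, where $v_j^0>0$;
\item[(b)] $Q(u_i,V_1,1)$ and $Q(Y_i-u_i,V_2,1)$ for $1\leq i\leq e$, where $u_i<\min(0,Y_i)$;
\item[(c)] $Q(z_1,V_1,1)$ and $Q(z_2,V_2,1)$.
\end{enumerate}
Let $S$ be the list of their vertices, with the bases in (b) left out. Apart from the $x_j$, each member of $S$ is a non-constant rational function of one of the real parameters $v_j^0,u_i,z_r$. No two functions of the same parameter agree up to sign: in (a) they have different poles, by (\ref{mobius}), and in (b) and (c) their slopes have different absolute values, by Corollary \ref{coprime}. We can therefore choose the parameters one at a time so that the members of $S$ have distinct non-zero absolute values.

We count each vertex $z_\om$ in (c) twice: once with its sign reversed, and once, with its own sign, as a point immediately to the right of $z_\om$ on the real line. Order the resulting list by absolute value. By inserting further positive points of $d+2dR$ with suitable signs, we make the sequence of signs $+,-,\dots,+$. The two copies of a vertex have opposite signs, so nothing has to be inserted between them. Let $P$ consist of the inserted points, together with $Y_1,\dots,Y_e$, each $Y_i$ having sign $-$.

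Choose $\eta\in(0,1)$ so small that, whenever each $v_j^0$ is replaced by some $v_j$ with $|v_j/v_j^0-1|<\eta$, the order of the list is unchanged, and $x_j$ is its only member with absolute value in $[x_j,x_j+\eta]$.

\smallskip
\noindent\textbf{Step (2). The ratios.} Put $p_j=a_j\sigma_jv_j^0\,\Pi(P,x_j)$, and fix $\tau_0>\max_jp_j$. For each $j$, adjoin to $P$ two points $y_j<y_j'$ of $d+2dR$ in the interval $(x_j,x_j+\eta)$, with signs $-$ and $+$ respectively. Call the enlarged family $P'$. The signs in our list still alternate.

Let the new points tend to the $x_j$ in such a way that $(y_j'-x_j)/(y_j-x_j)$ tends to $\tau_0/p_j>1$. The contribution of the $j$th pair to $\Pi(P',x_l)$ tends to $\tau_0/p_j$ if $l=j$, and to $1$ otherwise. So $a_j\sigma_jv_j^0\,\Pi(P',x_j)$ tends to $\tau_0$ for every $j$. We may thus fix $P'$ so that the numbers
$$v_j=\frac{\tau}{a_j\sigma_j\,\Pi(P',x_j)}$$
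satisfy $|v_j/v_j^0-1|<\eta$ for all $\tau$ near $\tau_0$. The denominators are rational, so the $\tau$ for which every $v_j$ lies in $N^{2k}R$ include a non-zero ideal of $R$. We fix such a $\tau$ near $\tau_0$, and put
$$\Sigma_0=P'\cup Q_1(v_1)\cup\dots\cup Q_k(v_k).$$
By Lemma \ref{cube}(2), $a_j\Pi(\Sigma_0,x_j)$ does not depend on $j$. By Lemma \ref{integral}, all points of $\Sigma_0$ other than the $Y_i$ lie in $d+2dR$. From now on, implied constants may depend on all the choices made so far.

\smallskip
\noindent\textbf{Step (3). The core.} Let $M_0$, prime to $2d$, be a common denominator of the points of $\Sigma_0$ and the numbers $f_\om/(V_r+b_\om)$. Let $t$ run through the large integers with
$$t\equiv0\pmod{M_0},\qquad t\equiv1\pmod{2d}.$$
Then $t\Sigma_0$ consists of integers. The point $tY_i$ lies on runner $i$, and the others lie on runner $0$. If $Z$ is a multiple of $M_r$, then the vertices of $Q(Z,V_r,t)$ are integers, and those other than the base lie on runner $0$, by (\ref{vertex}) and Lemma \ref{integral}.

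Since $M_1$, $M_2$ and $2d$ are pairwise coprime, there are integers $B_i=tu_i+O(1)$, for $1\leq i\leq e$, with
$$B_i\equiv0\pmod{M_1},\qquad B_i\equiv(t+1)Y_i\pmod{M_2},\qquad B_i\equiv Y_i\pmod{2d}.$$
Put $B_i'=(t+1)Y_i-B_i$. For $r=1,2$, choose an odd multiple $Z_r=tz_r+O(1)$ of $dM_r$. Choose an integer $W_1=\sqrt t+O(1)$ prime to $A_2$, and let $W_2=1$. For integers $s_1,s_2$, let $\Sigma=\Sigma(t,s_1,s_2)$ be the union of:
\begin{itemize}
\item the family $t\Sigma_0$;
\item the cubes $Q(B_i,V_1,t)$ and $Q(B_i',V_2,t)$, for $1\leq i\leq e$;
\item the cubes $Q(Z_r+2dM_r(s_r+W_r),V_r,t)$, for $r=1,2$;
\item the cubes $Q(Z_r+2dM_rs_r,V_r,t)$, for $r=1,2$, with all signs reversed.
\end{itemize}

Fix any $c>0$, and suppose that $|s_1|,|s_2|\leq c\sqrt t$. As $t\to\infty$, the points of $\Sigma$ on runner $0$, divided by $t$, converge uniformly to the list built in Steps (1) and (2). The two points which tend to a vertex in (c) are in the order prescribed there, because $W_r>0$. On runner $i\geq1$, for large $t$, we have the three points $B_i<tY_i<B_i'$, with signs $+,-,+$. So $\Sigma$ is a configuration once $t$ is large in terms of $c$. Its core is $\ka$, since $B_i-tY_i+B_i'=Y_i$.

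The quotient $\Pi(t\Sigma_0,tx_j)/\Pi(\Sigma_0,x_j)$ is a power of $t$ which does not depend on $j$. No vertex of any of the added cubes lies in $t\Omega$, because the points of a configuration have distinct absolute values. Hence (\ref{goal}) holds, by Step (2) and Lemma \ref{cube}(1).

\smallskip
\noindent\textbf{Step (4). The weight.} Let $w(t)$ be the weight of $\Sigma(t,0,0)$. The vertices which depend on $s_r$ come in pairs $z$ and $z+2dg_\om W_r$, with signs $-(-1)^{|\om|}$ and $(-1)^{|\om|}$, where $g_\om=g_\om(V_r)$. Increasing $s_r$ by $1$ moves both by $2dg_\om$. This increases $\sum\gamma(C)C^2$ by
$$\sum_\om(-1)^{|\om|}\,2\,(2dg_\om W_r)(2dg_\om)=8d^2W_rA_r.$$
By Lemma \ref{config}(1), the weight of $\Sigma(t,s_1,s_2)$ is therefore
$$w(t)+W_1A_1s_1+A_2s_2.$$

Each point of $\Sigma(t,0,0)$ is $O(t)$, and changes by $O(1)$ when $t$ is replaced by the next value $t+2dM_0$. Thus $w(t+2dM_0)-w(t)=O(t)$. Also $w(t)\to\infty$, since the bar partition has a part $(tx_1-d)/2$.

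Given a large $w$, take the largest $t$ with $w(t)\leq w-1$. Then $t\to\infty$ with $w$, and $w-1-w(t)=O(t)$. As $W_1A_1$ and $A_2$ are coprime, we can solve
$$W_1A_1s_1+A_2s_2=w-1-w(t),\qquad0\leq s_2<W_1A_1.$$
Both $s_1$ and $s_2$ are then $O(\sqrt t)$. By Step (3), $\Sigma(t,s_1,s_2)$ is the required configuration.
\end{proof}

\begin{corollary}\label{infinity}
The largest number of spin characters of $\widehat{\sym}_n$ of the same degree tends to infinity with $n$. The same holds for the double cover $\widehat{\alt}_n$ of the alternating group.
\end{corollary}

\begin{proof}
Take $d=1$ and $a_1=\dots=a_k=1$, so that $w=n$. The $\la^{(j)}$ have the same number of parts. So either all the $\rho_{\la^{(j)}}$ stay irreducible on $\widehat{\alt}_n$, or all of them split into two constituents of half the degree. Different labels give different constituents.
\end{proof}

In Theorem \ref{main}, the core is fixed and the weight is large. If we fix the weight instead, the coincidences disappear.

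\begin{theorem}\label{generic}
Let $d\geq5$ be odd and let $w\geq1$. There is a non-zero polynomial $\Delta$ in $e$ variables with the following property. If the parameters $Y$ of a $\bd$-core $\ka$ satisfy $\Delta(Y)\neq0$, then the degrees $\rho_\la(1)$, for the bar partitions $\la$ with $\bd$-core $\ka$ and weight $w$, are pairwise distinct. Infinitely many $\bd$-cores satisfy this condition.
\end{theorem}

\begin{proof}
Suppose that two such bar partitions, with $\bd$-quotients $\mu\neq\mu'$, have the same degree. By Corollary \ref{relative}, the value of $c_\mu F_\mu/(c_{\mu'}F_{\mu'})$ at $Y$ is one of $\pm\frac12,\pm1,\pm2$. By Lemma \ref{rigid}, this rational function is not constant. So $Y$ is a zero of a non-zero polynomial which depends only on $\mu$ and $\mu'$. Let $\Delta$ be the product of these polynomials over the finitely many pairs of $\bd$-quotients of weight $w$. The parameters of the $\bd$-cores form a coset of $(2d\Z)^e$, and a non-zero polynomial is non-zero at infinitely many points of such a coset.
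\end{proof}

\noindent\textbf{Example.} For $d=5$ and $w=1$, the three functions $F_\mu$ are, up to constants, the squares of
$$(Y_1^2-25)(Y_2^2-25),\qquad(Y_1^2-25)(Y_1^2-Y_2^2),\qquad(Y_2^2-25)(Y_1^2-Y_2^2).$$
For $d=3$ and $w=1$, both functions are multiples of $(Y_1^2-9)^2$. So Lemma \ref{rigid} fails for $d=3$.

\begin{corollary}\label{blocks}
For each prime $p\geq5$, there are $p$-blocks of finite groups of arbitrarily large defect in which no three ordinary irreducible characters have the same degree.
\end{corollary}

\begin{proof}
By \cite{Humphreys,Cabanes}, the spin characters of $\widehat{\sym}_n$ whose labels have a given $\bar p$-core and weight $w\geq1$ form a $p$-block. Its defect groups are isomorphic to the Sylow $p$-subgroups of $\sym_{pw}$. Choose the core as in Theorem \ref{generic}, and recall that each bar partition labels at most two characters.
\end{proof}

We conclude with the theorem of Moret\'o and Craven for twisted group algebras of simple groups. It relies on the classification of finite simple groups. The groups of Lie type need only a standard count of characters of a torus (compare \cite{Moreto,Craven2}).

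\begin{corollary}\label{simple}
Let $G$ be a finite quasi-simple group and $\theta$ an irreducible character of $Z(G)$. Then $|G|$ is bounded in terms of the largest number of irreducible characters of $G$ which lie over $\theta$ and have the same degree. Equivalently, the order of a non-abelian finite simple group is bounded in terms of the largest number of isomorphic simple summands in any one of its twisted complex group algebras.
\end{corollary}

\begin{proof}
We may discard finitely many simple groups, and replace $G$ by its full covering group. For $G=\widehat{\alt}_n$ and $\theta\neq1$, we use Corollary \ref{infinity}. For $\theta=1$, Craven's theorem \cite{Craven} gives $k$ irreducible characters of $\sym_n$ of equal degree, for any $k$ and all large $n$. Their restrictions provide at least $k/4$ irreducible characters of $\alt_n$ of equal degree.

We are left with $G=\mathbf G^F$, where $\mathbf G$ is a simple, simply connected algebraic group of rank $r$. We now write $q$ for the absolute value of the eigenvalues of $F$. Let $\mathbf T$ be an $F$-stable maximal torus, $T=\mathbf T^F$ and $W=N_G(\mathbf T)/T$. By \cite{DL}, each character $\varphi$ of $T$ with trivial stabilizer in $W$ gives an irreducible character $\pm R_{\mathbf T}^{\mathbf G}(\varphi)$ lying over $\varphi|_{Z(G)}$. These all have the same degree, and different $W$-orbits give different characters. An element $x\in W$ fixes $|C_T(x)|$ characters of $T$. So we obtain at least
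\begin{equation}\label{count}
\frac1{|W|}\Big(\frac{|T|}{|Z(G)|}-\sum_{1\neq x\in W}|C_T(x)|\Big)
\end{equation}
characters of equal degree over $\theta$.

If $r$ is fixed, then $|W|$ and $|Z(G)|$ are bounded, and $|T|\geq(q-1)^r$. For $x\neq1$, the group $C_{\mathbf T}(x)$ has dimension less than $r$ and boundedly many components, so $|C_T(x)|=O(q^{r-1})$. Thus (\ref{count}) tends to infinity with $q$.

If $r$ is large, then $G$ is one of $\mathrm{SL}_n^\epsilon(q)$, $\mathrm{Sp}_{2n}(q)$, $\mathrm{Spin}_{2n+1}(q)$ and $\mathrm{Spin}^\epsilon_{2n}(q)$, where $\epsilon=\pm1$. Take a torus corresponding to a single signed or unsigned $n$-cycle, of order $(q^n-\epsilon^n)/(q-\epsilon)$, $q^n+1$, $q^n+1$ and $q^n-\epsilon$ respectively. Then $|T|\geq q^{n-2}$, $|W|\leq2n$ and $|Z(G)|\leq n$. Modulo a central subgroup of order at most $2$, the group $T$ is cyclic, and each $x\neq1$ acts on it as inversion or as a power map with exponent $\pm q^j$, where $0<j<n$. A common divisor of $q^j\pm1$ and $q^n\pm1$ divides one of $q^{\gcd(j,n)}\pm1$. Hence $|C_T(x)|\leq2(q^{n/2}+1)$, and (\ref{count}) tends to infinity with $n$, uniformly in $q$.
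\end{proof}

\begin{thebibliography}{99}

\bibitem{BGO} C.~Bessenrodt, J.-B.~Gramain and J.~B.~Olsson, \emph{Generalized hook lengths in symbols and partitions}, J. Algebraic Combin. 36 (2012), 309--332.

\bibitem{Brauer} R.~Brauer, \emph{Representations of finite groups}, in: Lectures on Modern Mathematics, Vol.~I, Wiley, New York, 1963, 133--175.

\bibitem{Cabanes} M.~Cabanes, \emph{Local structure of the $p$-blocks of $\tilde S_n$}, Math. Z. 198 (1988), 519--543.

\bibitem{Craven} D.~A.~Craven, \emph{Symmetric group character degrees and hook numbers}, Proc. London Math. Soc. (3) 96 (2008), 26--50.

\bibitem{Craven2} D.~A.~Craven, \emph{Lower bounds for representation growth}, J. Group Theory 13 (2010), 873--890.

\bibitem{Craven3} D.~A.~Craven, \emph{On the irreducible character degrees of symmetric groups and their multiplicities}, arXiv:2410.01726.

\bibitem{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

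\bibitem{Fan} X.~Fan, \emph{Brauer's Problem 21, the H\'ethelyi--K\"ulshammer conjecture at height zero, and Navarro's Problem 2.5}, arXiv:2612.02126.

\bibitem{Gramain} J.-B.~Gramain, \emph{On a conjecture of G.~Malle and G.~Navarro on nilpotent blocks}, Electron. J. Combin. 18 (2011), Paper 217.

\bibitem{GO} J.-B.~Gramain and J.~B.~Olsson, \emph{On bar lengths in partitions}, Proc. Edinb. Math. Soc. 56 (2013), 535--550.

\bibitem{Humphreys} J.~F.~Humphreys, \emph{Blocks of projective representations of the symmetric groups}, J. London Math. Soc. (2) 33 (1986), 441--452.

\bibitem{Kerov} S.~V.~Kerov, \emph{Transition probabilities for continual Young diagrams and the Markov moment problem}, Funct. Anal. Appl. 27 (1993), 104--117.

\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, Oxford University Press, 1979.

\bibitem{MN} G.~Malle and G.~Navarro, \emph{Blocks with equal height zero degrees}, Trans. Amer. Math. Soc. 363 (2011), 6647--6669.

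\bibitem{Moreto} A.~Moret\'o, \emph{Complex group algebras of finite groups: Brauer's Problem 1}, Adv. Math. 208 (2007), 236--248.

\bibitem{Morris} A.~O.~Morris, \emph{The spin representation of the symmetric group}, Canad. J. Math. 17 (1965), 543--549.

\bibitem{MY} A.~O.~Morris and A.~K.~Yaseen, \emph{Some combinatorial results involving shifted Young diagrams}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 23--31.

\bibitem{Olsson} J.~B.~Olsson, \emph{Combinatorics and Representations of Finite Groups}, Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen, Heft 20, 1993.

\bibitem{Petrov} L.~Petrov, \emph{Random walks on strict partitions}, J. Math. Sci. 168 (2010), 437--463.

\bibitem{Schur} I.~Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. 139 (1911), 155--250.

\bibitem{SS} J.~L.~Selfridge and E.~G.~Straus, \emph{On the determination of numbers by their sums of a fixed order}, Pacific J. Math. 8 (1958), 847--856.

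\end{thebibliography}

\end{document}
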